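\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Counting maximum primitive sets by periodicity]{Counting maximum primitive sets of integers by periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f(n)$ count the $n$-element subsets of $\{1,\ldots,2n\}$ in which no element divides another. Liu, Pach and Palincza proved that $f(n)^{1/n}$ tends to a computable limit. We give a short, self-contained proof. It compares $f$ with a relaxed count $h$ that satisfies the exact identity $h(x+P)=h(x)h(P)$ for an explicit period $P$. No density computations or estimates for smooth numbers are needed, and the limit is approximated by the single term $f(P)^{1/P}$. The argument also applies to the number of all primitive subsets of $\{1,\ldots,n\}$.
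\end{abstract}

\maketitle

\section{Introduction}
Many enumeration problems ask for the growth rate of the number of sets of integers that avoid a given configuration. When the configuration is multiplicative, even the existence of such a rate may be unclear.

A set of positive integers is called \emph{primitive} when none of its members divides a different member. Write $g(n)$ for the number of primitive subsets of $[n]:=\{1,\ldots,n\}$. The convergence of $g(n)^{1/n}$ was conjectured by Cameron and Erd\H{o}s~\cite{CamErd} and proved by Angelo~\cite{Angelo}.

Our subject is the corresponding problem for primitive sets of the largest possible size. In $[2n]$ this size is $n$: the members of a primitive set have distinct odd parts, and the integers in $(n,2n]$ form a primitive set. Let $f(n)$ count the primitive subsets of $[2n]$ of size $n$. After Vijay~\cite{Vijay} had obtained exponential upper and lower bounds for $f(n)$, Liu, Pach and Palincza~\cite{LPP} proved the following.

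\begin{theorem}\label{thm-main}
There is a constant $\alpha$ such that $f(n)=(\alpha+o(1))^n$. Moreover, for every $\varepsilon>0$ one can compute $\alpha$ to within a factor $1+\varepsilon$ in a number $N(\varepsilon)$ of steps that depends only on $\varepsilon$.
\end{theorem}

McNew~\cite{McNew} independently deduced this, with a strong error term, from a general theorem on divisor graphs, which Davis~\cite{Davis} has since applied to other forbidden configurations. We give a simpler proof of Theorem~\ref{thm-main}, with an explicit $N(\varepsilon)$.

\medskip

\noindent\emph{Remark 1:}
The earlier proofs evaluate the limit through infinite series. In~\cite{LPP}, as in~\cite{Angelo}, the integers are split into lattices generated by finitely many primes. One then finds the density of the lattices of each shape and bounds the contribution of the large lattices by counting smooth numbers. In~\cite{McNew} the integers are added in decreasing order. The gain at each step depends on both the size and the smooth part of the new integer, and its mean value is a triple series.

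We replace this analysis by one observation. Group the integers $m$ by the numerator of the reduced fraction $m/Q$, for a fixed $Q$, and enforce primitivity only inside each group. If the integers are now added in \emph{increasing} order, then the gain at $m$ depends only on $m$ modulo $Q^2$. The relaxed count therefore has an exponential growth rate, and an elementary union bound shows that the relaxation costs little.

\medskip

\noindent\emph{Remark 2:}
Several ingredients are borrowed. Comparing the true count with a relaxed one, and deleting a few elements to pass between them, is Angelo's strategy~\cite{Angelo}. Completing a primitive set by elements of $(n,2n]$ is taken from~\cite{LPP}. Telescoping products of ratios of counts are the basis of~\cite{McNew}, where the ratios $g(m)/g(m-1)$ also appear, in a conjecture. Summing the jumps of an extremal function in increasing order goes back at least to Graham, Spencer and Witsenhausen~\cite{GSW}. As far as we know, the grouping by numerators and the exact periodicity that results are new in this problem. We use no result from these papers.

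\medskip

Section~\ref{sec-max} proves that the limit exists, and Section~\ref{sec-effective} reads off the algorithm. Section~\ref{sec-all} treats $g(n)$.

\section{Number of maximum primitive sets in $[2n]$}\label{sec-max}
For odd $u$, let $C(u)=\{u,2u,4u,\ldots\}$. The $n$ chains $C(u)$ with $u\le 2n$ cover $[2n]$, and a primitive set meets each of them at most once. So $f(n)$ counts the primitive subsets of $[2n]$ that meet all these chains.

Fix an integer $k\ge 2$ and put
$$K=2^k,\qquad Q=(K!)^k,\qquad P=Q^2,\qquad \delta=\frac{k+3}{K}.$$
All fractions below are in lowest terms. Place two positive integers $a,b$ in the same \emph{class} if $a/Q$ and $b/Q$ have the same numerator. The following is immediate.
\begin{itemize}
\item[$(\dagger)$] If $j$ divides the denominator of $m/Q$, then $jm$ lies in the class of $m$.
\end{itemize}
For an integer $x\ge 0$, let $h(x)$ be the number of sets $A\subseteq[x]$ such that
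\begin{itemize}
\item[(i)] $A$ meets every class in a primitive set;
\item[(ii)] $A$ meets $C(u)$ for every odd $u\in(x/K,x]$.
\end{itemize}
The integers in $(x/2,x]$ form such a set, so $h(x)\ge1$. Also $h(0)=1$.

\begin{claim}\label{cl-periodic}
For all $x\ge0$ we have $h(x+P)=h(x)h(P)$.
\end{claim}
\begin{proof}
For a finite set $X$, let $w(X)$ count the primitive subsets of $X$ that meet $C(u)$ for every odd $u\in X$ with $Ku\notin X$. If $u$ is odd, then $K$ divides the denominator of $u/Q$, so $u,2u,4u,\ldots,Ku$ lie in one class by~$(\dagger)$. Hence (ii), like (i), can be checked class by class, and $h(x)$ is the product of $w(L\cap[x])$ over all classes $L$. Only one factor changes when $x$ goes from $m-1$ to $m$. Thus
\begin{equation}\label{eq-ratio}
\frac{h(m)}{h(m-1)}=\frac{w(X_m)}{w(X_m\setminus\{m\})},
\end{equation}
where $X_m$ is the part of the class of $m$ that lies in $[m]$. If $m/Q=t/s$, then
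$$X_m=\{tQ/r:\ r\mid Q,\ \gcd(r,t)=1,\ r\ge s\}.$$
Now $(m+P)/Q=t'/s$ with $t'=t+sQ$. As $t'\equiv t\pmod Q$, the same values of $r$ occur for $m+P$ as for $m$. So multiplication by $t'/t$ maps $X_m$ onto $X_{m+P}$, and $m$ to $m+P$. This map preserves ratios, and it preserves parity because $Q$ is even. It therefore preserves both values of $w$ in~\eqref{eq-ratio}. Hence $h(m)/h(m-1)$ has period $P$, and its product over any $P$ consecutive values of $m$ is $h(P)$.
\end{proof}

\begin{claim}\label{cl-compare}
For all $n\ge 1$ we have $f(n)\le h(2n)\le 4^{\delta n}f(n)$.
\end{claim}
\begin{proof}
The first inequality holds because every set counted by $f(n)$ satisfies (i) and (ii). For the second, call an odd $u\in(2n/K,2n]$ \emph{good} if all its multiples in $[2n]$ lie in its class. Every odd multiple in $[2n]$ of a good number is good. Let $E$ consist of the elements of $[2n]$ whose odd part is not good.

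Given a set $A$ counted by $h(2n)$, put
$$A'=(A\setminus E)\cup\bigl(E\cap(n,2n]\bigr).$$
This set meets $C(u)$ for every odd $u\le 2n$: by (ii) if $u$ is good, and in $(n,2n]$ otherwise. It is also primitive. Indeed, suppose that $a\mid b$ with $a<b$ in $A'$. Then $a\le n$, so $a\in A\setminus E$ and the odd part $u$ of $a$ is good. The odd part of $b$ is a multiple of $u$, so it is good too, and $b\in A$. But $a$ and $b$ both lie in the class of $u$, contrary to (i). Thus $A'$ is counted by $f(n)$. Since $A$ and $A'$ agree outside $E$, we obtain $h(2n)\le 2^{|E|}f(n)$.

It remains to bound $|E|$. Let $u\in(2n/K,2n]$ be odd and divisible by no $k$th power greater than $1$. Then $\gcd(u,Q)$ divides $(K!)^{k-1}$, so $K!$ divides the denominator of $u/Q$. Each multiple $ju\le 2n$ has $j<K$, so $u$ is good by~$(\dagger)$. Consequently, an element of $E$ either is divisible by $j^k$ for some $j\ge2$, or equals $2^iu$ with $0\le i<k$ and $u\le 2n/K$. Therefore
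\[
\frac{|E|}{2n}\le\sum_{j\ge2}\frac1{j^k}+\frac kK\le \frac1{2^k}+\int_2^\infty\frac{dy}{y^k}+\frac kK\le\frac{k+3}{K}=\delta.\qedhere
\]
\end{proof}

Let $\gamma=h(2P)^{1/P}=h(P)^{2/P}$. Writing $2n=qP+r$ with $0\le r<P$, we get $h(2n)=h(P)^qh(r)$ from Claim~\ref{cl-periodic}, and so $h(2n)^{1/n}\to\gamma$. By Claim~\ref{cl-compare}, the three numbers
$$\liminf_{n\to\infty}f(n)^{1/n},\qquad \limsup_{n\to\infty}f(n)^{1/n},\qquad f(P)^{1/P}$$
all lie in $[4^{-\delta}\gamma,\gamma]$. The first two do not depend on $k$, and $\delta\to0$ as $k\to\infty$, so they are equal. Hence $\alpha=\lim_{n\to\infty}f(n)^{1/n}$ exists, and for every $k\ge2$,
\begin{equation}\label{eq-effective}
4^{-\delta}f(P)^{1/P}\le\alpha\le4^{\delta}f(P)^{1/P}.
\end{equation}

\section{Effective bounds for maximum primitive sets}\label{sec-effective}
Given $0<\varepsilon\le1$, take the least $k\ge 2$ for which $\delta\le\varepsilon/4$. Compute $f(P)$ by inspecting all $4^P$ subsets of $[2P]$. Then output $a/P$, where $a$ is the largest integer with $(a/P)^P\le f(P)$.

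Since $a\ge P$, this rounding changes $f(P)^{1/P}$ by a factor of at most $1+1/P\le1+\delta\le4^\delta$. By~\eqref{eq-effective}, the output is within a factor $16^\delta\le2^\varepsilon\le1+\varepsilon$ of $\alpha$. The computation takes
$$N(\varepsilon)=4^PP^{O(1)}\quad\text{steps, where}\quad \log P\le 2kK\log K=O\bigl(\varepsilon^{-1}\log^3(2/\varepsilon)\bigr).$$
Theorem~\ref{thm-main} is now proved in full.

\section{Number of primitive sets in $[n]$}\label{sec-all}
For $g(n)$ we drop condition (ii). Let $h_0(x)$ count the subsets of $[x]$ that satisfy (i). The proof of Claim~\ref{cl-periodic}, with $w(X)$ now counting all primitive subsets of $X$, gives $h_0(x+P)=h_0(x)h_0(P)$.

Define good numbers and the set $E$ with $n$ in place of $2n$, so that $|E|\le\delta n$. If $a\in[n]\setminus E$, then all multiples of $a$ in $[n]$ lie in its class. Hence $A\setminus E$ is primitive whenever $A\subseteq[n]$ satisfies (i), and
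$$g(n)\le h_0(n)\le 2^{\delta n}g(n).$$
As at the end of Section~\ref{sec-max}, it follows that $\lim_{n\to\infty}g(n)^{1/n}$ exists and is within a factor $2^\delta$ of $g(P)^{1/P}$. This recovers Angelo's theorem, in the effective form obtained in~\cite{LPP,McNew}.

\section{Concluding remarks}
Both assertions of Theorem~\ref{thm-main} come from the single estimate~\eqref{eq-effective}. The period $P$ was chosen to keep the proof short, and it is far too large for practical computation. The numerical value $\alpha\approx1.318$ rests on the separate machine computations in~\cite{LPP,McNew}, which we have not repeated. Our argument also does not give McNew's sharper error term for $\log f(n)$.

\end{document}
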